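# Weak error expansion and total variation rates for discretised fractional rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-step discretisations with mesh $h$ of differential equations driven by a multidimensional fractional Brownian motion with Hurst index $H\in(\frac14,\frac12)$. For a class containing the modified Euler, simplified Milstein, Crank–Nicolson and Wong–Zakai schemes, we prove that the weak error is $O(h^{4H-1})$ and compute its leading term. Under Hörmander's condition the expansion holds in total variation. We deduce that the order $4H-1$ is sharp, and we construct a corrected scheme of strictly higher weak order.

## 1. Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with $\frac14<H<\frac12$, with its canonical geometric lift $\mathbf B$. Let $V_0,\dots,V_d\in C_b^\infty(\mathbb R^e;\mathbb R^e)$, and consider
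$$dY_t=V_0(Y_t)\,dt+V_i(Y_t)\,d\mathbf B^i_t,\qquad Y_0=y_0,\quad t\in[0,T].$$
Repeated indices $i,j$ are summed over $1,\dots,d$. Vector fields act as first-order operators, $I$ is the identity map, and $\Phi_{s,t}$ is the solution flow. We write $h=T/n$, $t_k=kh$, $B_{s,t}=B_t-B_s$ and $\|F\|_r=\max_{q\le r}\sup|D^qF|$.

### 1.1 Previous results

For Brownian noise, Talay and Tubaro [TT] expanded the weak error of discretisation schemes. Bally and Talay [BT] extended the expansion to bounded measurable test functions under a Hörmander-type condition. Both proofs use the Kolmogorov equation, which is unavailable for fBm. The best results I know for fBm are the following.

* For $H>\frac12$, Hu, Liu and Nualart [HLN] found the exact weak order $1$ of the modified Euler scheme.
* For $\frac13<H<\frac12$, León, Liu and Tindel [LLT] proved the weak bound $C_\varepsilon h^{4H-1-\varepsilon}$ for that scheme, with coefficients and test functions in $C_b^4$. They state their belief that the exponent is optimal for generic test functions.
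* For $\frac14<H\le\frac13$ and general vector fields, the best weak bound is the strong bound $h^{2H-1/2-\varepsilon}$ of Bayer, Friz, Riedel and Schoenmakers [BFRS], which builds on [FR]. They point out that the standard weak error techniques fail in this setting.
* For the truncated expected signature of the piecewise linear interpolation, Huber [Hu] recently obtained the sharp order $4H-1$ on $(\frac14,\frac12)$, with the leading constant at level four. This does not cover general nonlinear equations.

### 1.2 Results

We consider schemes
$$Y^n_0=y_0,\qquad Y^n_{t_{k+1}}=\Psi(Y^n_{t_k};B_{t_k,t_{k+1}},h^{2H},h).$$
A measurable map $\Psi$ is **admissible** if $\Psi(y;x,v,\tau)-y$ is $C_b^\infty$ on $\mathbb R^e\times\{|x|\le\varepsilon_0\}\times[0,\varepsilon_0]^2$ for some $\varepsilon_0>0$, and there are vector fields $W_{ij}=W_{ji}$ such that, as $\lambda\to0$,
$$\Psi(\cdot\,;\lambda x,\lambda^2v,\lambda^2\tau)=I+\lambda x^iV_i+\lambda^2\Big(\tau V_0+\tfrac12x^ix^jV_iV_jI+(x^ix^j-\delta_{ij}v)W_{ij}\Big)+O(\lambda^3).\tag{1}$$

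The modified Euler scheme $\Psi=I+x^iV_i+\tau V_0+\frac v2V_iV_iI$ is admissible, with $W_{ij}=-\frac14(V_iV_j+V_jV_i)I$. The following schemes are admissible with $W=0$:

* the Wong–Zakai scheme $\Psi=\exp(x^iV_i+\tau V_0)$;
* the simplified step-$N$ Euler schemes, $N\ge2$;
* Runge–Kutta methods of classical order at least two, including Crank–Nicolson.

Expand $U\mapsto U\circ\Psi(\cdot\,;\lambda x,\lambda^2,0)$ as a formal series $\mathsf T(x)$ in $\lambda$. This map is an algebra automorphism, so its logarithm is a derivation:
$$\mathsf T(x)=\exp\Big(\sum_{q\ge1}\lambda^qX_q(x)\Big),\qquad X_1=x^iV_i,\quad X_2=(x^ix^j-\delta_{ij})W_{ij}.\tag{2}$$
The $X_q(x)$ are vector fields depending polynomially on $x$.

Put $R(x)=|x|^{2H}$. For $l\in\mathbb Z$ let
$$\gamma(l)=\tfrac12\big(R(l+1)-2R(l)+R(l-1)\big),\qquad \dot R_l=\tfrac12\big(R(l+1)-R(l-1)\big).$$
Define the finite, strictly positive constants
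$$\sigma^2=\sum_{l\in\mathbb Z}\gamma(l)^2,\qquad \kappa=\frac1{16}\sum_{l\in\mathbb Z}\int_{l-1}^{l+1}\big(R'(x)-\dot R_l\big)^2dx .$$
Finally, set
$$\mathcal L=-\kappa\sum_{i<j}[V_i,V_j]^2+\sigma^2\sum_{i,j}W_{ij}^2+\frac1{12}\sum_{i,j}[V_i,[V_j,W_{ij}]]+E\,X_4(B_1),$$
$$\mathcal C_T(f)=\int_0^TE\big[\mathcal L(f\circ\Phi_{t,T})(Y_t)\big]\,dt .$$
For the Wong–Zakai scheme only the first term of $\mathcal L$ is present.

**Theorem 1.** Let $\frac14<H<\frac12$. There is $\delta=\delta(H)>0$ such that every admissible scheme satisfies, with $C$ independent of $n$ and $f$,

(a) $\;|Ef(Y^n_T)-Ef(Y_T)|\le C\|f\|_3\,h^{4H-1}$ for $f\in C^3_b$;

(b) $\;|Ef(Y^n_T)-Ef(Y_T)-h^{4H-1}\mathcal C_T(f)|\le C\|f\|_4\,h^{4H-1+\delta}$ for $f\in C_b^4$.

**Theorem 2.** Suppose also that the inverse determinant of the Malliavin matrix of $Y_T$ has all moments. Then $\mathcal C_T(f)=\int f\pi\,dy$ for a smooth integrable function $\pi$, and
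$$\big\|\mathrm{Law}(Y^n_T)-\mathrm{Law}(Y_T)-h^{4H-1}\pi\,dy\big\|_{TV}\le Ch^{4H-1+\delta/5}.$$

The extra hypothesis holds under Hörmander's condition: $V_1,\dots,V_d$ and their iterated brackets with $V_0,\dots,V_d$ span $\mathbb R^e$ at $y_0$. This is established by Cass, Hairer, Litterer and Tindel in the proof of the main theorem of [CHLT].

**Corollary 3.**

(i) *Sharpness.* Suppose that for some $\ell\in\mathbb R^e$,
$$\sigma^2\sum_{i,j}(\ell\cdot W_{ij}(y_0))^2\ne\kappa\sum_{i<j}(\ell\cdot[V_i,V_j](y_0))^2.\tag{3}$$
Then for every sufficiently small $T$, the weak error is of exact order $h^{4H-1}$ for an open dense set of $f\in C_b^4$. In the setting of Theorem 2, so is the total variation distance.

(ii) *Extrapolation.* For $f\in C_b^4$,
$$\frac{2^{4H-1}Ef(Y_T^{2n})-Ef(Y^n_T)}{2^{4H-1}-1}=Ef(Y_T)+O(h^{4H-1+\delta}).$$

(iii) *A higher-order scheme.* Put $W_{ii}=0$, and $W_{ij}=W_{ji}=\sqrt{\kappa/(2\sigma^2)}\,[V_i,V_j]$ for $i<j$. The scheme
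$$\Psi=\exp\Big(x^iV_i+\tau V_0+x^ix^jW_{ij}-\tfrac{v^2}{12}[V_i,[V_j,W_{ij}]]\Big)$$
uses only increments of $B$ and has weak order strictly larger than $4H-1$. In the setting of Theorem 2, the same is true in total variation.

When $W=0$, condition (3) says that some $[V_i,V_j](y_0)$ is nonzero. For the modified Euler scheme it holds for generic values of $V_i(y_0)$ and $DV_i(y_0)$.

To my knowledge, the following are new:

* the order $4H-1$ for general equations when $H\le\frac13$;
* the removal of $\varepsilon$, and sharpness for the modified Euler scheme;
* the expansion and the total variation estimate, for every $H\in(\frac14,\frac12)$.

Unlike [LLT], I assume smooth coefficients. I have not optimised $\delta$.

### 1.3 Method

The key idea comes from Aida and Naganuma [AN], who studied pathwise error distributions for $H>\frac13$. They interpolate between two *recurrences* and differentiate in the interpolation parameter. They control the interpolated Jacobian by the estimate of [CLL], on an event where the accumulated defects are small.

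I apply this to one step of size $h$ and two steps of size $h/2$. Both are functions of finitely many Gaussian increments with summable correlations. Gaussian integration by parts, used as in the study of weighted variations [NNT], then shows that each step contributes $O(h^{4H})$. The stability proof uses Davie's induction [D] at the level of flows, in the spirit of [Ba]. The localisation in Section 6 follows the idea of [BT].

## 2. Preliminaries

Constants $C$ never depend on $n$, $f$, the time indices or the interpolation parameter. A quantity is **negligible** if it is $O(h^q)$ for every $q$.

It suffices to treat large $n$. In Theorem 1 we may take $f\in C^\infty_b$, by mollification. We also replace the argument $x$ of $\Psi$ by a smooth truncation that equals $x$ near $0$. This changes $Y^n$ only on an event of negligible probability, and makes $\Psi-I$ of class $C_b^\infty$ for all $x\in\mathbb R^d$.

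Fix
$$\alpha=\frac{1+2H}6\in\big(\tfrac14,\min(H,\tfrac13)\big),\qquad\eta_0=H-\alpha .$$

### Gaussian facts

Let $\mathfrak H$ be the Hilbert space of Wiener integrands of $B$, and $D_g$ the Malliavin derivative in the direction $g\in\mathfrak H$. See [N] for the standard calculus. For functions extended by zero to $\mathbb R$,
$$\|g\|_{\mathfrak H}^2=\tfrac12H(1-2H)\iint_{\mathbb R^2}|g(s)-g(t)|^2|t-s|^{2H-2}\,ds\,dt.$$
For $g$ defined on a fixed bounded interval, this gives
$$C^{-1}\|g\|_{L^2}\le\|g\|_{\mathfrak H}\le C\|g\|_{C^{1/4}}.\tag{4}$$

Call a random variable *$k$-local* if it is measurable with respect to the increments of $B$ in $[t_k,t_{k+1}]$.

**Lemma 4.** Let $q_k$ be $k$-local, in the second chaos, with $\|q_k\|_{L^2}\le h^{2H}$. Let $r_k$ be $k$-local, in the sum of the first and third chaoses, with $\|r_k\|_{L^2}\le h^{3H}$. For grid points $s<t$, with sums over $s\le t_k<t$,
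$$\Big\|\sum q_k\Big\|_{L^2}\le Ch^{2\eta_0}|t-s|^{2\alpha},$$
$$\Big\|\sum r_k\Big\|_{L^2}+\Big\|\sum q_kB_{s,t_k}\Big\|_{L^2}+\Big\|\sum q_kB_{t_{k+1},t}\Big\|_{L^2}\le Ch^{3\eta_0}|t-s|^{3\alpha}.$$

*Proof.* By scaling take $h=1$, and let $m=t-s$. Since $2\alpha>\frac12$ and $3\alpha=\frac12+H$, it suffices to obtain the bounds $Cm^{1/2}$ and $Cm^{1/2+H}$.

Let $\mathfrak H_k$ be the subspace of functions supported in $[k,k+1]$. The covariance kernel and (4) give
$$|\langle g,g'\rangle|\le C(1+|k-l|)^{2H-2}\|g\|\,\|g'\|\qquad(g\in\mathfrak H_k,\ g'\in\mathfrak H_l).$$
This summable bound passes to tensor powers. Hence a sum of $m$ local variables, one per cell, lying in a fixed nonzero chaos and bounded in $L^2$, has norm $O(m^{1/2})$. This handles $\sum q_k$ and $\sum r_k$.

The components of the other sums have the form $\sum I_2(u_k)I_1(g_k)$, where $I_q$ denotes a multiple Wiener integral. Here $u_k\in\mathfrak H_k^{\otimes2}$ and $\|g_k\|\le m^H$. The projection of $g_k$ onto $\mathfrak H_k$ is bounded, by the same summability. The product formula gives
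$$I_2(u_k)I_1(g_k)=I_3(u_k\otimes g_k)+2I_1(u_k\otimes_1g_k).$$
The last term is $k$-local and bounded in $L^2$. For the first,
$$\Big\|\sum u_k\otimes g_k\Big\|^2\le m^{2H}\sum_{k,l}|\langle u_k,u_l\rangle|\le Cm^{1+2H}.\qquad\square$$

### Jets and rough path facts

A *jet* is a triple $\mathfrak g=(a,b,c)$ of $C_b^\infty$ maps $\mathbb R^e\to\mathbb R^e$. Put $\mu(\mathfrak g)=I+a+b+c$. Composing the maps $I+\lambda a+\lambda^2b+\lambda^3c$ modulo $\lambda^4$ gives the associative product
$$\mathfrak g*\mathfrak g'=\big(a+a',\ b+b'+Da'[a],\ c+c'+Da'[b]+Db'[a]+\tfrac12D^2a'[a,a]\big).\tag{5}$$

A jet has *size $\varepsilon$* if its components are $O(\varepsilon)$, $O(\varepsilon^2)$, $O(\varepsilon^3)$ in every $C^r$ norm. For two jets of size $\varepsilon\le1$, Taylor's formula gives
$$\|\mu(\mathfrak g')\circ\mu(\mathfrak g)-\mu(\mathfrak g*\mathfrak g')\|_r\le C_r\varepsilon^4.\tag{6}$$

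Put $\omega(s,t)=|t-s|+\|\mathbf B\|^{1/\alpha}_{1/\alpha\text{-var};[s,t]}$. Write $\mathbf B^w_{s,t}$ for the iterated integrals, with the letter $0$ standing for time. The exact jet $\bar{\mathfrak g}_{s,t}$ has components
$$\bar a=B^i_{s,t}V_i,\qquad\bar b=(t-s)V_0+\mathbf B^{ij}_{s,t}V_iV_jI,$$
$$\bar c=\sum_{i,j,l\ge1}\mathbf B^{ijl}_{s,t}V_iV_jV_lI+\mathbf B^{0i}_{s,t}V_0V_iI+\mathbf B^{i0}_{s,t}V_iV_0I.$$
It has size $\omega(s,t)^\alpha$ when $\omega(s,t)\le1$. It also satisfies $\bar{\mathfrak g}_{s,u}*\bar{\mathfrak g}_{u,t}=\bar{\mathfrak g}_{s,t}$. Indeed, for smooth drivers it is the jet of the flow with vector fields $\lambda^2V_0,\lambda V_i$, and the identity passes to geometric limits.

We use three known results.

* **(R1)** $\omega(s,t)\le K|t-s|$, where $K$ has all moments [FV, Theorem 15.33].
* **(R2)** For $\vartheta>0$, let $N_\vartheta$ be the least number of intervals with $\omega\le\vartheta$ needed to partition $[0,T]$. Then $Ee^{cN_\vartheta}<\infty$ for all $c$ [CLL].
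* **(R3)** If $\omega(s,t)\le1$, then $\|\Phi_{s,t}-\mu(\bar{\mathfrak g}_{s,t})\|_0\le C\omega(s,t)^{4\alpha}$. This is [FV, Corollary 10.15] for the space-time rough path. The omitted words containing $0$ are $O(\omega^{4\alpha})$.

## 3. The interpolated recurrence and its stability

Let $\xi_l=B_{lh/2,(l+1)h/2}$ for $0\le l<2n$, and let $\zeta_k=(\xi_{2k},\xi_{2k+1})$. For $\zeta=(x',x'')$ define
$$\Theta^0(y;\zeta,v,\tau)=\Psi(y;x'+x'',v,\tau),$$
$$\Theta^1(y;\zeta,v,\tau)=\Psi\big(\Psi(y;x',2^{-2H}v,\tau/2);x'',2^{-2H}v,\tau/2\big),$$
and $\Theta^\rho=(1-\rho)\Theta^0+\rho\Theta^1$ for $\rho\in[0,1]$.

Let $\varphi^\rho_{s,t}$ be the discrete flow with steps $\Theta^\rho(\cdot\,;\zeta_k,h^{2H},h)$. Put $y_k^\rho=\varphi^\rho_{0,t_k}(y_0)$ and $y^\rho=y_n^\rho$. Thus
$$y^0=Y^n_T,\qquad y^1=Y^{2n}_T.$$

Give $\zeta$ weight one and $v,\tau$ weight two. By (1), $\Theta^1-\Theta^0$ has no terms of weight below two. Its part of weight two is
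$$\big(x'^ix''^j-\delta_{ij}(\tfrac12-2^{-2H})v\big)\big(\tfrac12[V_i,V_j]-2W_{ij}\big).\tag{7}$$
Since $E\xi^i_{2k}\xi^j_{2k+1}=\delta_{ij}(\frac12-2^{-2H})h^{2H}$, this part lies in the second chaos when evaluated at $(\zeta_k,h^{2H})$.

**Lemma 5.** Let $\varphi_{s,t}$ be a discrete flow and $\mathfrak g_{s,t}$ a multiplicative family of jets on the grid. Write $\mu_{s,t}=\mu(\mathfrak g_{s,t})$. Suppose that, whenever $\omega(s,t)\le 1$, the jet $\mathfrak g_{s,t}$ has size $\omega(s,t)^\alpha$. Suppose also that single steps satisfy $\|\varphi_{s,t}-\mu_{s,t}\|_r\le C_r\omega(s,t)^{4\alpha}$.

Then for each $r$ there are $\vartheta,L>0$, depending only on the constants in these hypotheses, such that
$$\|\varphi_{s,t}-\mu_{s,t}\|_r\le L\,\omega(s,t)^{4\alpha}\qquad\text{whenever }\omega(s,t)\le\vartheta .$$

*Proof.* Suppose $\varphi,\mu$ are within $\varepsilon\le1$ of $I$ in $C^r$, and $\mu'$ is within $\varepsilon$ of $I$ in $C^{r+1}$. Write
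$$\varphi'\circ\varphi-\mu'\circ\mu=(\varphi'-\mu')\circ\varphi+(\mu'\circ\varphi-\mu'\circ\mu).$$
The chain rule gives
$$\|\varphi'\circ\varphi-\mu'\circ\mu\|_r\le(1+C\varepsilon)\big(\|\varphi'-\mu'\|_r+\|\varphi-\mu\|_r\big).\tag{8}$$

We use induction on the number of steps. Let $u\in[s,t)$ be the last grid point with $\omega(s,u)\le\frac12\omega(s,t)$. Superadditivity gives $\omega(u+h,t)\le\frac12\omega(s,t)$.

If $L\vartheta^{3\alpha}\le1$, the induction hypothesis allows us to apply (8), with $\varepsilon=C\vartheta^\alpha$, to the three pieces $[s,u]$, $[u,u+h]$, $[u+h,t]$. Together with (6), this gives
$$\|\varphi_{s,t}-\mu_{s,t}\|_r\le\big((1+C\vartheta^\alpha)2^{1-4\alpha}L+C\big)\,\omega(s,t)^{4\alpha},$$
where $C$ is independent of $L$ and $\vartheta$. Since $4\alpha>1$, the induction closes if we choose $L$ large and then $\vartheta$ small. $\square$

**Proposition 6.** There exist $\eta=\eta(H)\in(0,\alpha]$, events $\Omega_n$, variables $\chi_n\in\mathbb D^\infty$, and variables $M_r$ with all moments, not depending on $n$ or $\rho$, such that:

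(a) $0\le\chi_n\le1$, and $\chi_n$ and its derivatives vanish off $\Omega_n$. Every Malliavin–Sobolev norm of $1-\chi_n$ is negligible.

(b) On $\Omega_n$, every partial derivative of order at most $r$ of $(y,\xi)\mapsto\varphi^\rho_{s,t}(y)-y$ is bounded by $M_r$.

(c) $\|\Phi_{s,t}-I\|_r\le M_r|t-s|^\alpha$ for all $s\le t$.

(d) $1_{\Omega_n}\sup_{\rho,s,t}\|\varphi^\rho_{s,t}-\Phi_{s,t}\|_3=O(h^\eta)$ in every $L^p$.

*Proof.* **The defects.** Let $\mathfrak g_k=(a_k,b_k,c_k)$ consist of the terms of weights $1,2,3$ in the $k$th step of $\varphi^\rho$. Let $\mathfrak g_{s,t}$ be the products of these jets. By (1) and (7),
$$\mathfrak g_k-\bar{\mathfrak g}_{t_k,t_{k+1}}=(0,\hat b_k,\hat c_k),$$
where $\hat b_k$ is a finite linear combination of variables $q_k$ as in Lemma 4, and $\hat c_k$ is such a combination of variables $r_k$.

The $q_k$ are multiples of centred quadratic monomials in $\zeta_k$ and of Lévy areas. The $r_k$ are odd in $B$ and of degree at most three; their bound uses $h\le h^{2H}$. These variables can be chosen independently of $\rho$. Their coefficients are deterministic $C_b^\infty$ functions, affine in $\rho$ and independent of $k$ and $n$.

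By (5),
$$b_{s,t}-\bar b_{s,t}=\sum_k\hat b_k,\qquad c_{s,t}-\bar c_{s,t}=\sum_k\hat c_k+\sum_{k<l}\big(Da_l[\hat b_k]+D\hat b_l[a_k]\big).$$
These are linear combinations of the sums in Lemma 4.

**Proof of (a).** Let $\mathcal Z_n$ consist of the following $O(n^2)$ scalar variables:

* the normalised increments $h^{-\alpha}\xi_l^i$;
* the second-order sums above, divided by $h^{\eta_0}|t-s|^{2\alpha}$;
* the third-order sums above, divided by $h^{\eta_0}|t-s|^{3\alpha}$.

Each lies in the first three chaoses and has $L^2$ norm $O(h^{\eta_0})$. By hypercontractivity, the same bound holds in every Malliavin–Sobolev norm.

Fix a smooth $\psi:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Define
$$\Omega_n=\Big\{\max_{Z\in\mathcal Z_n}|Z|\le1\Big\},\qquad\chi_n=\prod_{Z\in\mathcal Z_n}\psi(Z).$$
The variable $1-\chi_n$ and its derivatives have $L^p$ norms bounded polynomially in $n$. They vanish outside $\{\max|Z|>\frac12\}$, which has negligible probability. Hölder's inequality gives (a).

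**Proof of (b).** On $\Omega_n$, the jet $\mathfrak g_{s,t}$ has size $\omega(s,t)^\alpha$ when $\omega(s,t)\le1$, and
$$\|\mu(\mathfrak g_{s,t})-\mu(\bar{\mathfrak g}_{s,t})\|_0\le Ch^{\eta_0}.\tag{9}$$
Single steps differ from $\mu(\mathfrak g_k)$ by $O(h^{4\alpha})$ in each $C^r$. So Lemma 5 applies with deterministic constants.

Every grid interval splits into at most $2N_\vartheta$ grid intervals, each of which is a single step or has $\omega\le\vartheta$. On each piece, $\varphi^\rho-I$ is bounded in $C^r$ by a constant. Composing on the right with one such map multiplies a $C^r$ norm by at most a constant. Hence $\|\varphi^\rho_{s,t}-I\|_r\le C^{N_\vartheta}$.

Use this bound when $\omega(s,t)>\vartheta$, and Lemma 5 otherwise. With (R1) and (R2) we obtain
$$\|\varphi^\rho_{s,t}-I\|_r\le M_r|t-s|^\alpha\quad\text{on }\Omega_n.\tag{10}$$

A partial derivative of order $r$ in $(y,\xi)$ involves the noise variables of at most $r$ steps. Write the flow as the composition of these steps and of at most $r+1$ intervening flows, which do not depend on those variables. The chain rule and (10) give (b), after enlarging $M_r$.

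**Proof of (c) and (d).** Divide $[s,t]$ into $O(1/\varepsilon)$ grid intervals $[u,u']$ of length at most $\varepsilon=h^{\eta_0/2}$. Then
$$\varphi^\rho_{s,t}-\Phi_{s,t}=\sum_{[u,u']}\big(\varphi^\rho_{u',t}\circ\varphi^\rho_{u,u'}-\varphi^\rho_{u',t}\circ\Phi_{u,u'}\big)\circ\Phi_{s,u}.$$
On $\Omega_n\cap\{K\varepsilon\le\vartheta\}$, Lemma 5, (9) and (R3) give
$$\|\varphi^\rho_{s,t}-\Phi_{s,t}\|_0\le C(1+M_1)\big(K^{4\alpha}\varepsilon^{4\alpha-1}+\varepsilon\big).\tag{11}$$
By Borel–Cantelli, this event holds almost surely for all large $n$. Thus (10) passes to the limit by Arzelà–Ascoli. This proves (c) for rational $s/T,t/T$, and then for all $s,t$ by continuity.

The event $\{K\varepsilon>\vartheta\}$ has negligible probability. So (d) follows from (10), (11), (c) and the inequality $\|F\|_3\le C\|F\|_0^{1/2}\|F\|_6^{1/2}$. $\square$

## 4. Proof of Theorem 1(a)

Let $z_k=h^{-H}\zeta_k$. Its law does not depend on $k$ or $h$. For $1\le a\le2d$, let $\mathbf 1_{k,a}\in\mathfrak H$ be the indicator with $B(\mathbf 1_{k,a})=\zeta_k^a$, and set
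$$\nabla_{k,a}=h^{-2H}D_{\mathbf 1_{k,a}}.$$
If $\zeta_k^a=\xi_l^i$, then on functions of $\xi$,
$$\nabla_{k,a}=2^{-2H}\sum_{l'}\gamma(l-l')\frac{\partial}{\partial\xi^i_{l'}},\qquad|\gamma(l)|\le C(1+|l|)^{2H-2}.\tag{12}$$
These coefficients are absolutely summable because $H<\frac12$.

For each polynomial $P$ there are polynomials $P_a$ such that
$$E\big[(P(z_k)-EP(z_k))F\big]=h^H\sum_aE\big[P_a(z_k)\nabla_{k,a}F\big].\tag{13}$$
To see this, expand $P$ in Wick monomials and integrate one factor of each by parts. If $P(z_k)$ is in the second chaos, the $P_a(z_k)$ are centred.

Taylor's formula gives a finite expansion
$$(\Theta^1-\Theta^0)(y;\zeta_k,h^{2H},h)=\sum_\nu h^{w_\nu H+\epsilon_\nu}P_\nu(z_k)F_\nu(y)+h^{5H}\mathcal R_k(y).\tag{14}$$
Here $F_\nu\in C_b^\infty$, the weight $w_\nu$ is $2$, $3$ or $4$, and $\epsilon_\nu$ is $1-2H$ times the degree in $\tau$. Moreover:

* if $w_\nu=2$, then $P_\nu(z_k)$ is in the second chaos, by (7);
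* if $w_\nu=3$, then $P_\nu$ is odd, hence centred;
* $\mathcal R_k(y)$ is a finite sum of monomials in $z_k$ times functions of $(y,\zeta_k)$ that are bounded in $C_b^\infty$ uniformly in $h$.

Differentiating the recurrence in $\rho$ gives the variation of constants formula
$$\partial_\rho f(y^\rho)=\sum_kD(f\circ\varphi^\rho_{t_{k+1},T})(y^\rho_{k+1})\big[(\Theta^1-\Theta^0)(y_k^\rho;\zeta_k,h^{2H},h)\big].\tag{15}$$
Set
$$G_{k,\nu}=D(f\circ\varphi^\rho_{t_{k+1},T})(y^\rho_{k+1})[F_\nu(y^\rho_k)],$$
and define $G_{k,\mathcal R}$ in the same way with $\mathcal R_k$ in place of $F_\nu$.

Insert (14) into (15), and apply (13) exactly $4-w_\nu$ times to the term $\nu$. For any $\chi\in\mathbb D^\infty$ we get
$$E[\chi\,\partial_\rho f(y^\rho)]=h^{4H}\sum_{k<n}\Big\{\sum_{\nu,\mathbf a}h^{\epsilon_\nu}E\big[P_{\nu,\mathbf a}(z_k)\nabla_{k,\mathbf a}(\chi G_{k,\nu})\big]+h^HE[\chi G_{k,\mathcal R}]\Big\}.\tag{16}$$
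Here $\mathbf a$ runs over words of length $4-w_\nu\le2$, $\nabla_{k,\mathbf a}$ is the corresponding iterated derivative, and the $P_{\nu,\mathbf a}$ are fixed polynomials.

Take $\chi=\chi_n$. By (12) and Proposition 6(a),(b), each expression in braces is $O(\|f\|_3)$. Integrating over $\rho$ and removing the cutoff gives
$$|Ef(Y^{2n}_T)-Ef(Y^n_T)|\le C\|f\|_3h^{4H-1}.$$
Sum this over $n,2n,4n,\dots$. The series converges because $4H>1$, and $Y^n_T\to Y_T$ in probability by Proposition 6. This proves Theorem 1(a). $\square$

## 5. The leading term

### 5.1 An algebraic computation

Let $x_k=B_{k,k+1}$. Let $\Lambda_m$ be the coefficient of $\lambda^4$ in $E[\mathsf T(x_0)\cdots\mathsf T(x_{m-1})]$. It is a differential operator of order at most four. For operators, $O(\cdot)$ refers to the supremum norms of the coefficients.

**Lemma 7.** There is an operator $\Lambda$, independent of $m$, such that
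$$\Lambda_m=m^{4H}\Lambda+m\mathcal L+O(m^{2H}).$$

*Proof.* Let $\tilde B$ be the piecewise linear interpolation of $B$ at the integers. Put $p_k=R(k+1)-R(k)$, so that $0\le p_k\le1$ and $\sum_{k<m}p_k=m^{2H}$. We expand the product using (2) and sort the terms of order $\lambda^4$ into five groups.

**1. One $X_4$.** These terms give $m\,EX_4(B_1)$.

**2. Two $X_2$.** We have $E[X_2(x_k)X_2(x_l)]=2\gamma(k-l)^2\sum W_{ij}^2$. The terms $k<l$ have coefficient $1$, and the terms $k=l$ have coefficient $\frac12$. The total is $(m\sigma^2+O(1))\sum W_{ij}^2$.

For the next two groups we use Duhamel's formula. It inserts $X_q(x_k)$ at time $k+s$ into the Chen series of $\tilde B$, with $s$ integrated over $[0,1]$. Componentwise, the covariances of $x_k$ with $\tilde B_{k+s}$ and with $B_m-\tilde B_{k+s}$ are
$$c=s-\tfrac12+\tfrac12p_k,\qquad c'=\tfrac12-s+\tfrac12p_{m-1-k}.$$

**3. One $X_3$ and one $X_1$.** The expected integrand is
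$$c\,V_i\,E[\partial_iX_3(x_k)]+c'\,E[\partial_iX_3(x_k)]\,V_i.$$
Integration in $s$ and summation in $k$ give $O(m^{2H})$.

**4. One $X_2$ and two $X_1$.** The second level of a signature is half the tensor square of the increment, plus the area. Each area is uncorrelated with each $x_k^ix_k^j-\delta_{ij}$, by invariance under sign changes and permutations of the coordinates. So the expected integrand is
$$c^2V_iV_jW_{ij}+2cc'V_iW_{ij}V_j+c'^2W_{ij}V_iV_j=(s-\tfrac12)^2[V_i,[V_j,W_{ij}]]+O(p_k+p_{m-1-k}).$$
The total is $\frac m{12}[V_i,[V_j,W_{ij}]]+O(m^{2H})$.

**5. Four $X_1$.** This is the fourth level of the expected signature, whose leading error was found in [Hu]. I give a direct derivation with the remainder needed here.

Let $S^w$ be the signature of a two-dimensional $\tilde B$ on $[0,m]$. Put $s_1=ES^{1122}$, $s_2=ES^{1212}$ and $s_3=ES^{1221}$. By Wick's formula, this group equals
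$$s_1V_iV_iV_jV_j+s_2V_iV_jV_iV_j+s_3V_iV_jV_jV_i.$$
Let $\mathcal A=\frac12(S^{12}-S^{21})$. Wick's formula and the shuffle identities give
$$s_1+s_2+s_3=\tfrac18m^{4H},\qquad E[B^1_mS^{122}]=2s_1+s_2+s_3,\qquad E\mathcal A^2=2(s_1-s_3).\tag{17}$$
Write $\equiv$ for equality up to $\mathrm{const}\cdot m^{4H}+O(m^{2H})$.

First, $S^{122}=\frac12\int_0^m(B^2_m-\tilde B^2_t)^2\,d\tilde B^1_t$, and $E(B^2_m-\tilde B^2_t)^2=R(m-t)+O(1)$. The function $t\mapsto E[B^1_tB^1_m]$ increases from $0$ to $m^{2H}$, and $R$ varies by at most $1$ on unit intervals. Therefore, by scaling,
$$E[B_m^1S^{122}]=\tfrac12\int_0^mR(m-t)\,d_tE[B^1_tB^1_m]+O(m^{2H})\equiv0 .$$
By (17), $s_1\equiv0$.

Next, $\mathcal A=\frac12\sum_{k,l}\mathrm{sgn}(l-k)x_k^1x_l^2$. Hence $E\mathcal A^2=-\frac14\sum_{k,l}N_{kl}N_{lk}$, where
$$N_{kl}=E[(B^1_m-B^1_{k+1}-B^1_k)x_l^1]=-u_l-\dot R_{k-l},\qquad u_l=\tfrac12(p_l-p_{m-1-l}).$$
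Since $\dot R$ is odd and $\sum u_l=0$,
$$E\mathcal A^2=\tfrac14\sum_{l\in\mathbb Z}(m-|l|)_+\dot R_l^2-\tfrac12\sum_{k=0}^{m-1}u_k\sum_{l=0}^{m-1}\dot R_{k-l}.\tag{18}$$
The last inner sum telescopes. It equals $R(t)-R(m-t)+O(1)$ for $t\in[k,k+1]$. So the double sum is
$$\tfrac12\int_0^m\big(R'(t)-R'(m-t)\big)\big(R(t)-R(m-t)\big)dt+O(m^{2H})\equiv0.$$

For the first sum in (18), write
$$\dot R_l^2=\tfrac12\int_{l-1}^{l+1}R'^2-v_l,\qquad v_l=\tfrac12\int_{l-1}^{l+1}(R'-\dot R_l)^2.$$
We have $v_l=O((1+|l|)^{4H-4})$ and $\sum v_l=8\kappa$. That sum therefore equals
$$\int_{-m}^m(m-|x|)R'(x)^2dx-8\kappa m+O(m^{4H-1})\equiv-8\kappa m.$$
Thus $E\mathcal A^2\equiv-2\kappa m$, and (17) gives $s_3\equiv\kappa m$ and $s_2\equiv-\kappa m$.

Finally, $V_iV_jV_iV_j-V_iV_jV_jV_i=\sum_{i<j}[V_i,V_j]^2$. Adding the five groups proves the lemma. $\square$

### 5.2 Proof of Theorem 1(b)

Normalise $\|f\|_4=1$ and start from (16) with $\chi=\chi_n$.

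**Step 1: remove lower-order terms.** Derivatives of $\chi_n$ contribute negligibly. Inside the braces, the remainder is $O(h^H)$, and the terms with $\epsilon_\nu>0$ are $O(h^{1-2H})$. One more application of (13) replaces $P_{\nu,\mathbf a}(z_k)$ by its mean $\bar P_{\nu,\mathbf a}$, at a cost $O(h^H)$. Each expression in braces thus equals
$$\sum_{\nu:\epsilon_\nu=0}\sum_{\mathbf a}\bar P_{\nu,\mathbf a}\,E[\chi_n\nabla_{k,\mathbf a}G_{k,\nu}]+O(h^H+h^{1-2H}).$$

**Step 2: restrict to blocks.** Divide the steps into blocks of $m=\lfloor h^{-\alpha/2}\rfloor$ consecutive steps. The final incomplete block contributes $O(mh^{4H})$ to (16).

Consider a full block $J$, covering $[s,t]$. Let $\nabla^J$ be the operator (12) with $l'$ restricted to the fine increments in $J$. The tails of $\gamma$ satisfy $\sum_{|l|\ge L}|\gamma(l)|\le CL^{2H-1}$. So replacing $\nabla$ by $\nabla^J$ costs $O(m^{2H})$ after summation over $k\in J$.

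**Step 3: freeze the block.** Put $U=f\circ\varphi^\rho_{t,T}$ and $y=\varphi^\rho_{0,s}(y_0)$. As functions of $\xi$, neither involves the block variables $\zeta_J=(\zeta_k)_{k\in J}$. For $k\in J$,
$$G_{k,\nu}=D(U\circ\varphi^\rho_{t_{k+1},t})\big(\varphi^\rho_{s,t_{k+1}}(y)\big)\big[F_\nu(\varphi^\rho_{s,t_k}(y))\big]=:\mathcal G_{k,\nu}(U,y;\zeta_J,h^{2H},h).$$

Work on $\Omega_n$, and move the last three arguments along the segment to $0$. Every step stays within $Ch^\alpha$ of $I$ in each $C^r$. Since $mh^\alpha\le1$, all flows inside the block have uniformly bounded derivatives. Their mixed derivatives in the parameters of individual steps are then bounded, as in Proposition 6(b).

There are $O(m)$ such parameters, each of size $O(h^\alpha)$. Hence
$$\nabla^J_{k,\mathbf a}G_{k,\nu}=\nabla^J_{k,\mathbf a}\mathcal G_{k,\nu}(U,y;0,0,0)+O(mh^\alpha\|U\|_4).$$
Define
$$(\mathcal D_m^\rho U)(y)=\sum_{k\in J}\sum_{\nu:\epsilon_\nu=0}\sum_{\mathbf a}\bar P_{\nu,\mathbf a}\,\nabla^J_{k,\mathbf a}\mathcal G_{k,\nu}(U,y;0,0,0).$$
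This is a deterministic differential operator of order at most three, and it is the same for every block. Its coefficients are $O(m)$ in $C^1$.

By Proposition 6(c),(d), we may replace $(U,y)$ by $(U_s,Y_s)$, where $U_s=f\circ\Phi_{s,T}$, and then remove $\chi_n$. The cost in expectation is $m\,O(h^\eta+(mh)^\alpha)$.

Altogether, for some $\delta=\delta(H)>0$, the block contributes to (16) the amount
$$h^{4H}\big(E[(\mathcal D^\rho_mU_s)(Y_s)]+m\,O(h^\delta)\big).\tag{19}$$

**Step 4: identify the operator.** Fix $m$ and deterministic $U,y$. Run $m$ steps of $\Theta^\rho$ with arguments $(\lambda z_k,\lambda^2,0)$, and call the resulting map $\varphi^{\rho,\lambda}$.

The derivation of (16) applies with $\lambda$ in place of $h^H$, with $\tau=0$, and without a cutoff. As $\lambda\to0$ it gives, uniformly in $\rho$,
$$\partial_\rho E\,U(\varphi^{\rho,\lambda}(y))=\lambda^4(\mathcal D_m^\rho U)(y)+O(\lambda^5).$$
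At $\rho=0$ we have $m$ steps of the scheme at scale $\lambda$. At $\rho=1$, by self-similarity, we have $2m$ steps at scale $2^{-H}\lambda$. Comparing coefficients of $\lambda^4$ and using Lemma 7,
$$\int_0^1\mathcal D^\rho_m\,d\rho=2^{-4H}\Lambda_{2m}-\Lambda_m=(2^{1-4H}-1)\,m\mathcal L+O(m^{2H}).$$

**Step 5: sum.** By Proposition 6(c), the function $s\mapsto E[\mathcal LU_s(Y_s)]$ is $\alpha$-Hölder. Integrating (19) in $\rho$ and summing over blocks gives a Riemann sum of mesh $mh$. After decreasing $\delta$ if necessary,
$$Ef(Y_T^{2n})-Ef(Y^n_T)=(2^{1-4H}-1)\,h^{4H-1}\mathcal C_T(f)+O(h^{4H-1+\delta}).$$
Summing over $n,2n,4n,\dots$ gives
$$Ef(Y_T)-Ef(Y^n_T)=-h^{4H-1}\mathcal C_T(f)+O(h^{4H-1+\delta}).\qquad\square$$

## 6. Proof of Theorem 2

We integrate by parts only along Lipschitz perturbations of $B$. For these, the bounds of Proposition 6(b) are enough.

By (4), for $u\in[0,T]$ and $i\le d$ there is $g_{u,i}\in\mathfrak H$, of uniformly bounded norm, such that $\langle g_{u,i},g\rangle=\int_0^ug^i(s)\,ds$ for all $g$ supported in $[0,T]$. Write $\mathsf D_{u,i}=D_{g_{u,i}}$. On functions of $\xi$,
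$$\mathsf D_{u,i}=\sum_l\big|[lh/2,(l+1)h/2]\cap[0,u]\big|\,\frac\partial{\partial\xi_l^i}.\tag{20}$$
The coefficients sum to at most $T$.

**Step 1: a nondegenerate matrix.** The Malliavin derivative of $Y_T$ is the $e\times d$ matrix
$$A(s)=D\Phi_{s,T}(Y_s)\,(V_1,\dots,V_d)(Y_s).$$
By Proposition 6(c), $\|A\|_{C^\alpha}$ has all moments. Define
$$\Gamma=\int_0^T\Big(\int_0^uA\Big)\Big(\int_0^uA\Big)^{\!\top}du,\qquad\Gamma^\rho=\sum_i\int_0^T\mathsf D_{u,i}y^\rho\,(\mathsf D_{u,i}y^\rho)^\top du.$$

For a unit vector $\ell$, let $F(u)=\int_0^u\ell^\top A$. By (4) and the Gagliardo–Nirenberg inequality, with $\theta=(\alpha-\frac14)/(\alpha+\frac32)$,
$$\|\ell^\top A\|_{\mathfrak H}\le C\|F\|_{C^{5/4}}\le C\|F\|_{C^{1+\alpha}}^{1-\theta}\|F\|_{L^2}^\theta\le C\|A\|_{C^\alpha}^{1-\theta}(\ell^\top\Gamma\ell)^{\theta/2}.$$
The square of the left side is the quadratic form of the Malliavin matrix. Hence $(\det\Gamma)^{-1}$ has all moments.

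On $\Omega_n$, for $l\in\{2k,2k+1\}$,
$$\partial y^\rho/\partial\xi_l^i=D\varphi^\rho_{t_{k+1},T}(y^\rho_{k+1})\big[V_i(y_k^\rho)+O(h^\alpha)\big].$$
So (20) and Proposition 6 give, uniformly in $\rho$,
$$1_{\Omega_n}(\det\Gamma^\rho-\det\Gamma)=O(h^\eta)\quad\text{in every }L^p.\tag{21}$$

**Step 2: localisation.** Put
$$\chi^\rho=\chi_n\cdot\big(1-\psi(h^{-\eta/2}\det\Gamma^\rho)\big),\qquad\Omega^\rho=\Omega_n\cap\{\det\Gamma^\rho\ge\tfrac12h^{\eta/2}\}.$$
By (21), the event $\Omega_n\cap\{|\det\Gamma^\rho-\det\Gamma|>h^{\eta/2}\}$ has negligible probability. On the rest of $\Omega^\rho$ we have $\det\Gamma\le3\det\Gamma^\rho$. It follows that $1_{\Omega^\rho}(\det\Gamma^\rho)^{-1}$ is bounded in every $L^p$.

By (21) and the inverse moments of $\det\Gamma$, the event $\Omega_n\cap\{\det\Gamma^\rho\le h^{\eta/2}\}$ also has negligible probability. On $\Omega_n$, the iterated $\nabla$- and $\mathsf D$-derivatives of $\Gamma^\rho$ are bounded in $L^p$. By (15), $\partial_\rho\Gamma^\rho$ is $O(n)$ in $L^p$ there.

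Consequently $1-\chi^\rho$, $\partial_\rho\chi^\rho$, and all iterated $\nabla$- and $\mathsf D$-derivatives of $\chi^\rho$ are negligible in every $L^p$.

**Step 3: removing derivatives from $f$.** Call a family of variables in $\mathbb D^\infty$ *tame* if the variables and their iterated $\mathsf D$-derivatives, multiplied by $1_{\Omega^\rho}$, are bounded in each $L^p$, uniformly in all parameters. A *weight* is a tame family that vanishes off $\Omega^\rho$, together with its derivatives.

Tameness is preserved by products and by $\mathsf D_{u,i}$. The following are tame:

* $y_k^\rho$, $D\varphi^\rho_{t_k,T}(y_k^\rho)$, and their $\nabla$-derivatives, by (12), (20) and Proposition 6(b);
* $z_k$, since $\mathsf D_{u,i}z_k$ is a deterministic $O(h^{1-H})$, and hence also $\mathcal R_k(y_k^\rho)$;
* $B(g_{u,i})$;
* $(\Gamma^\rho)^{-1}$, by Step 2, after smoothly modifying $1/\det$ below $\frac14h^{\eta/2}$.

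On $\Omega^\rho$, the chain rule gives
$$\partial_jf(y^\rho)=\sum_i\int_0^T\big((\Gamma^\rho)^{-1}\mathsf D_{u,i}y^\rho\big)_j\,\mathsf D_{u,i}\big(f(y^\rho)\big)\,du.$$
Thus, for a weight $Z$, Gaussian integration by parts gives $E[Z\,\partial_jf(y^\rho)]=E[Z'f(y^\rho)]$, where
$$Z'=\sum_i\int_0^T\big(B(g_{u,i})-\mathsf D_{u,i}\big)\Big(Z\,\big((\Gamma^\rho)^{-1}\mathsf D_{u,i}y^\rho\big)_j\Big)du$$
is again a weight. By iteration, for every multi-index $\beta$,
$$|E[Z\,\partial^\beta f(y^\rho)]|\le C_\beta\|f\|_0.\tag{22}$$

Define a finite signed measure by
$$Q_n(f)=E[\chi^1f(y^1)]-E[\chi^0f(y^0)]-\int_0^1E[\partial_\rho\chi^\rho\,f(y^\rho)]\,d\rho .$$
By Step 2, it differs negligibly in total variation from $\mathrm{Law}(Y^{2n}_T)-\mathrm{Law}(Y^n_T)$.

For $f\in C_b^\infty$ we have $Q_n(f)=\int_0^1E[\chi^\rho\partial_\rho f(y^\rho)]\,d\rho$. Apply (16) with $\chi=\chi^\rho$. By the chain rule, each expression in braces is a bounded number of terms of the form (22). Doing the same for each derivative of $f$, we obtain
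$$|Q_n(\partial^\beta f)|\le C_\beta h^{4H-1}\|f\|_0\qquad\text{for every }\beta.\tag{23}$$

**Step 4: conclusion.** By (23), the series
$$\bar Q_n=-h^{1-4H}\sum_{q\ge0}Q_{2^qn}$$
converges in total variation and satisfies $|\bar Q_n(\partial^\beta f)|\le C_\beta\|f\|_0$. It differs negligibly from $h^{1-4H}(\mathrm{Law}(Y^n_T)-\mathrm{Law}(Y_T))$. Theorem 1(b) therefore gives
$$|\bar Q_n(f)-\mathcal C_T(f)|\le Ch^\delta\|f\|_4.\tag{24}$$

Letting $n\to\infty$ shows that $|\mathcal C_T(\partial^\beta f)|\le C_\beta\|f\|_0$. So the distribution $\mathcal C_T$ and all its derivatives are finite measures. Hence it is a smooth integrable function $\pi$. The identity $\mathcal C_T(f)=\int f\pi$ extends from $C_c^\infty$ to $C_b^2$ by dominated convergence.

Let $f\in C_c^\infty$, and let $f_\varepsilon$ be its mollification at scale $\varepsilon\le1$. The bounds with $|\beta|=1$ give
$$|(\bar Q_n-\mathcal C_T)(f-f_\varepsilon)|\le C\varepsilon\|f\|_0.$$
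Applying (24) to $f_\varepsilon$, we get
$$|(\bar Q_n-\mathcal C_T)(f)|\le C(\varepsilon+h^\delta\varepsilon^{-4})\|f\|_0.$$
Choose $\varepsilon=h^{\delta/5}$ and take the supremum over $\|f\|_0\le1$. $\square$

## 7. Proof of Corollary 3

(i) Choose $f\in C_b^\infty$ equal to $(\ell\cdot(y-y_0))^2$ near $y_0$. Then $\mathcal Lf(y_0)$ is twice the difference of the two sides of (3), so it is nonzero. By Proposition 6(c) on $[0,1]$,
$$T^{-1}\mathcal C_T(f)\to\mathcal Lf(y_0)\qquad(T\to0).$$
For small $T$, $\mathcal C_T$ is therefore a nonzero continuous functional on $C_b^4$. The complement of its kernel is open and dense. In the setting of Theorem 2, $\pi\neq0$. The two theorems now give the claim.

(ii) This follows directly from Theorem 1(b).

(iii) The scheme is admissible. It satisfies $X_4=-\frac1{12}[V_i,[V_j,W_{ij}]]$ and $\sigma^2\sum_{i,j} W_{ij}^2=\kappa\sum_{i<j}[V_i,V_j]^2$. Hence $\mathcal L=0$, and the leading terms in Theorems 1 and 2 vanish. $\square$
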